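# Bottom-up Testing on Trees Without a Fixed Partition of the Error Rate

Claude

*Autonomous unpublished manuscript*

When hypotheses form a tree, bottom-up testing starts at the leaves and passes the evidence from undetected nodes to their parents. Li, Hu and Satten proved that such a procedure controls the false assignment rate (FAR) at $q$ if $q$ is partitioned among the levels in advance and each level is tested with least favorable weights. They left the choice of partition open. We strengthen their theorem in two ways, for every tree and under a weaker condition on the null $p$-values. First, we prove finite-sample FAR control for step-down thresholds that are never smaller than theirs and that reuse the error rate allotted to lower levels. Second, we construct a randomized procedure that controls the FAR at $q$ and never makes fewer detections than theirs. It also matches the best of a list of partitions of nearly $q$ in hindsight, once that partition yields polylogarithmically many detections. Exact matching of every partition is impossible. On replicated trees, the procedure asymptotically makes as many detections as an oracle that chooses the thresholds from the true distribution.

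## 1. Introduction

Microbiome studies produce one $p$-value for each leaf of a taxonomic tree, and investigators want to make statements about higher taxa as well. Li, Hu and Satten (2019, 2022; henceforth LHS) proposed testing the levels in ascending order, with each node tested through its undetected children only. Their main result, Theorem 3 of the 2019 version, bounds the FAR of this procedure by $q$ when the null leaves are independent and uniform. It splits $q$ into $q_1,\ldots,q_L$ and applies a weighted form of the step-down test of Gavrilov et al. (2009) at each level. Two losses result. A level that finds nothing still consumes its share of $q$. The weights also guard against every ordering of the $p$-values, rather than the observed one.

There are methods that return unspent error in other settings. Zrnic et al. (2020) do so for successive batches of tests, provided that lowering a $p$-value cannot reduce later rejections. Bottom-up testing violates this condition, because a detected leaf no longer supports its ancestors. Li, Sung and Xie (2021) carry a budget up an aggregation tree, but their guarantee is asymptotic and concerns different error rates. Simultaneous bounds, such as those of Katsevich and Ramdas (2020), allow a threshold to be selected from the data when the hypotheses stay fixed. Here the hypotheses change with the thresholds. We know of no earlier finite-sample improvement of the LHS theorem.

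Our first goal is to recover both losses within a step-down procedure. We borrow the form of the budget update from Zrnic et al. In place of their monotonicity condition we use a certified count of outer nodes, prompted by the observation of Katsevich et al. (2023) that the number of outer nodes in a tree is monotone. Our second goal is to choose all the thresholds after seeing the data, without ever making fewer detections than LHS.

Section 2 describes the procedures and states the results. Section 3 compares the procedures on examples, and Section 4 discusses what remains open. Proofs are in the Appendix.

## 2. Methods

### 2.1 Preliminaries

The tree has $n\ge2$ nodes. Each node $v$ has a level $\ell(v)\in\{1,\ldots,L\}$, levels increase strictly from child to parent, and the root is at level $L$. The tree may be incomplete. Let $n_l$ and $n_{\ge l}$ count the nodes at level $l$ and at levels $l$ or higher. A node counts as its own descendant. We assume:

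- **(C2′)** Each null leaf $p$-value has a nondecreasing density on $(0,1)$.
- **(C3)** The null leaf $p$-values are mutually independent and independent of the vector of non-null ones.

Condition (C2′) weakens the uniformity required by LHS, and admits one-sided tests of composite normal nulls. Except in Theorem 3, we condition on the non-null $p$-values.

Fix $q\in(0,1)$, a partition $q=q_1+\cdots+q_L$, and a cap $\tau_0\in(0,1)$ on the thresholds. The default partition of LHS is $q_l=qn_l/n$. Write $o(t)=t/(1-t)$.

### 2.2 Bottom-Up Testing

A *run* with thresholds $t=(t_1,\ldots,t_L)\in[0,\tau_0]^L$ proceeds upward. At level $l$ it tests the set $T_l$ of nodes on that level that are not yet detected. A leaf has its own $p$-value. An inner node $v$ whose undetected children form the set $U$ has the Stouffer $p$-value

$$
p_v=\Phi\Big(|U|^{-1/2}\sum_{c\in U}\Phi^{-1}(p'_c)\Big),\qquad p'_c=\frac{p_c-t_{\ell(c)}}{1-t_{\ell(c)}}. \tag{1}
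$$

Nodes of $T_l$ with $p_u\le t_l$ are detected in increasing order of $p$-value, with ties broken in a fixed order. Whenever all children of a node are detected, that node is detected too. The weight $\omega_u$ is the number of nodes detected at the step of $u$. A tested node that is not detected at its own level remains undetected.

The *residual set* $S_u$ of a tested node consists of the leaves joined to $u$ through undetected nodes, with $S_u=\{u\}$ for a leaf. We call $u$ *null* if every leaf of $S_u$ is null; this is the modified null of LHS. Let $R$ count all detected nodes, and let $V$ be the sum of $\omega_u$ over tested, detected, null nodes. Then

$$
\mathrm{FAR}=\mathbb E[V/(R\vee1)].
$$

Suppose that exactly the nodes of $A\subseteq T_l$ are detected by the tests at level $l$. Let $W(A)$ be the total number of nodes detected so far. Let $\mathcal C(A)$ be the set of nodes that are still undetected but would be detected if all of $T_l$ were. For $u\in T_l\setminus A$, put $\omega_u(A)=W(A\cup\{u\})-W(A)$. This counts the nodes of $\mathcal C(A)$ whose only descendant in $T_l\setminus A$ is $u$, and it is nondecreasing in $A$.

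A *step-down rule* specifies thresholds $\alpha_l(A)\le\tau_0$ that are nondecreasing in $A$. They may depend on the earlier thresholds and detected sets, and on the leaf $p$-values in the residual sets of detected nodes, including those in $A$. Starting from $A=\emptyset$, we add nodes with $p_u\le\alpha_l(A)$ until none is left. Call the final set $A_l$ and put $t_l=\alpha_l(A_l)$. The outcome is the run with thresholds $t$. For the two rules below, $\alpha_l(T_l)=\tau_0$ by convention.

For $A\ne T_l$, the LHS rule is

$$
o(\alpha_l(A))=\Big(q_l\,\frac{D_{l-1}+s_{|A|+1}}{s_{|T_l|}-s_{|A|}}\Big)\wedge o(\tau_0). \tag{2}
$$

Here $D_{l-1}\le W(\emptyset)$ counts earlier detections and $s_j$ is the sum of the $j$ smallest least favorable weights. By their construction (LHS, Section 2.5 and Appendix A.3), $s_{|A|}\le W(A)-W(\emptyset)$ for every $A$, with equality at $A=T_l$.

### 2.3 Testing to Control FAR: Larger Step-Down Thresholds

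We replace the least favorable weights by two features of the observed configuration:

$$
N(A)=\min_{u\in T_l\setminus A}W(A\cup\{u\}),\qquad
\Psi(A)=\#\{v\in\mathcal C(A): v\text{ has at most one child in }\mathcal C(A)\}.
$$

Thus the branching nodes of $\mathcal C(A)$ cost nothing.

To reuse the share of a lower level, we need a number of detections that would survive an error at that level. A detected node is *outer* if no node strictly below it is detected. Its *raw* $p$-value $p_v^\circ$ is obtained by applying (1) throughout its subtree with all thresholds equal to zero. A *certificate* is a sequence of distinct outer nodes $v_1,v_2,\ldots$ with nondecreasing levels such that

$$
o(p^\circ_{v_k})\le \frac{k\,q_{\ell(v_k)}}{n_{\ge\ell(v_k)}}\wedge o(\tau_0)\quad\text{for every }k. \tag{3}
$$

Let $M(A)$ be the greatest length of a certificate among the nodes detected so far, including $A$. It is found by a greedy pass through the levels, sorting raw $p$-values within each level.

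For a completed level $k$, put $N_k=N(A_k)$ and $c_k=o(t_k)\Psi(A_k)$. If $A_k=T_k$, put $N_k=1$ and $c_k=0$. The new rule is

$$
o(\alpha_l(A))=\Big(\bar q_l(A)\frac{N(A)}{\Psi(A)}\Big)\wedge o(\tau_0),\qquad
\bar q_l(A)=\sum_{k\le l}q_k-\sum_{k<l}\frac{c_k}{N_k\vee M(A)}. \tag{4}
$$

Define $\eta=q_L\min\{\tau_0,\,q_L/(1+q_L)\}$.

**Theorem 1.** *Assume (C2′) and (C3). For every tree and every partition of $q$:*

*(i) At every step, rule (4) has $\bar q_l(A)\ge q_l$, and its threshold is at least the one that (2) assigns to the same detected nodes.*

*(ii) Each of rules (2) and (4) has $\mathrm{FAR}\le q-\eta\le q$.*

The proof is in Appendix A.1. Part (ii) contains the main theorem of LHS. At level 1, rule (4) detects every node that (2) detects. At higher levels the two procedures may face different hypotheses, so (i) does not order their total numbers of detections. The next section does so.

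### 2.4 Testing to Control FAR: Choosing Thresholds from the Data

Ideally, one procedure would do as well as every partition on every data set. This cannot be achieved.

**Proposition 1.** *Let $q\le0.7$ and $\tau_0\ge q/(1+q)$. On a tree consisting of a root and sufficiently many leaves, no procedure with $\mathrm{FAR}\le q$ always makes as many detections as rule (2) does under both partitions $(q,0)$ and $(0,q)$.*

The proof is in Appendix A.2. We can, however, match one partition exactly and all the others approximately.

Fix a finite nonempty list $\mathcal F$ of pairs $f=(t,\lambda)$, where $t$ is a threshold vector and $t_l\le\lambda_l<1$. Let $R_f$ and $V_f$ refer to the run with thresholds $t$. For $u\in T_l$, write $\omega_u(s)=\omega_u(\{u'\in T_l\setminus\{u\}:p_{u'}<s\})$. Extending the estimator of Storey (2002) to account for the weights, define

$$
\widehat V_f=\sum_{l=1}^L\sum_{u\in T_l}\frac{\mathbb I(p_u>\lambda_l)}{1-\lambda_l}\int_0^{t_l}\omega_u(s)\,ds. \tag{5}
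$$

Choose (2) or (4), with $q_L>0$, as the *base* procedure, and let $R_0$ be its number of detections. Fix $\epsilon\in(0,1/4)$ and set

$$
B=\max\Big\{1,\ L\,o(\tau_0),\ \max_f\sum_l\frac{t_l}{1-\lambda_l}\Big\},\qquad \Lambda=\frac{\log n}{\epsilon},\qquad \Lambda'=\log\frac2\eta,
$$

$$
\gamma=\frac{\epsilon}{100(1+2\Lambda)\Lambda'},\qquad a=\frac{LB}{\gamma^2}\log\frac{16\{3|\mathcal F|+2(n+1)^{3L}\}}{\eta\epsilon}.
$$

Give each pair the score

$$
K_f=(qR_f+a)\min\Big\{1,\ \Big[\frac{(1-2\epsilon)(qR_f+a)}{\widehat V_f+a}\Big]^{\Lambda}\Big\}.
$$

Let $K=\max_fK_f$ and $\psi(k)=\min\{1,(k/(9a))^{\Lambda'}\}$. If $K>qR_0+a$, report a run with the highest score with probability $\psi(K)$. In all other cases, report the base procedure.

**Theorem 2.** *Assume (C2′) and (C3). For every tree, this procedure has the following properties.*

*(i) Its FAR is at most $q$.*

*(ii) It always makes at least $R_0$ detections.*

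*(iii) It always makes at least $R_f$ detections for every $f\in\mathcal F$ with $\widehat V_f\le(1-3\epsilon)qR_f$ and $R_f\ge8a/q$.*

**Corollary 1.** *Take any finite list of partitions of $(1-4\epsilon)q$. Let $\mathcal F$ contain all the threshold vectors that (2) or (4) can produce from them, with $\lambda=t$. Then the procedure makes at least as many detections as the best of these partitions in hindsight, whenever that number is at least $8a/q$.*

Both are proved in Appendix A.3. For fixed $q,\epsilon,\tau_0$, the default base partition, $\lambda=t$ and $|\mathcal F|\le n^{O(L)}$, the required count $8a/q$ is $O(L^3\log^5n)$.

If (ii) is not required, a deterministic procedure with smaller constants also controls the FAR. Take $\gamma=\epsilon/5$ and $a=LB\gamma^{-2}\log\{8|\mathcal F|/(q\epsilon)\}$. Report any $f$ with $\widehat V_f+a\le(1-\epsilon)(qR_f+a)$, or nothing if there is none.

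### 2.5 Asymptotic Optimality

Join $m$ independent, identically distributed copies of a fixed tree under a new root. In each copy, the set of null leaves has an arbitrary distribution. Given that set, the leaf $p$-values are independent and the null ones are uniform. A non-null leaf $i$ has a nonincreasing density $h_i$ with $h_i(1-)=0$, as in a one-sided normal shift model.

Let $\rho(t)$ and $\nu(t)$ be the expected values of $R$ and $V$ in one copy under thresholds $t$. An oracle that knows the model can attain

$$
\rho^*(q)=\sup\{\rho(t):\nu(t)\le q\rho(t)\}.
$$

This function is monotone, so it is continuous at all but countably many $q$.

Apply the procedure of Section 2.4 with the default base partition and $\epsilon=1/\log m$. Let $\mathcal F$ contain all threshold vectors whose coordinates are multiples of $2^{-\lfloor\log_2m\rfloor}$, with $\lambda_l=1-1/\log m$.

**Theorem 3.** *Suppose that $\rho^*$ is continuous at $q$. As $m\to\infty$, this procedure has $R/m\ge\rho^*(q)-o_P(1)$. Conversely, any data-dependent choice of thresholds with $V/(R\vee1)\le q+o_P(1)$ has $R/m\le\rho^*(q)+o_P(1)$.*

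The proof is in Appendix A.4.

## 3. Examples

The first two examples are exact calculations on the complete trees simulated by LHS, with $q=0.1$, $\tau_0=0.3$ and the default partition.

**Binary tree.** There are 512 leaves and 1023 nodes. The first threshold has odds $q_1/1023$ under (2) and $q_1/512$ under (4). Now suppose that the detected leaves are the 64 leaves of one subtree. Rule (2) gives odds $65q_1/959$. Rule (4) has $N=128$ and $\Psi=449$, so its odds are 4.2 times as large.

**Bushy tree.** The levels contain 1000, 100, 10 and 1 nodes. Suppose that no leaf is detected, and that ten level-2 nodes with distinct parents are detected and form a certificate. Rule (2) gives odds $11q_2/101=0.0098q$. Rule (4) recovers nine tenths of $q_1$ and gives odds $(q_2+0.9q_1)11/90=0.110q$, over 11 times as large.

**Weak signals.** In Section 2.5, let each copy be a single leaf that is null with probability 0.1 and otherwise has density $2(1-x)$. Take $q=0.1$ and $\tau_0=0.3$. Then $\rho(t)=1.9t-0.9t^2$ and $\nu(t)=0.1t$, so $\rho^*(q)=0.489$. For any partition, rule (2) satisfies $t_1\le0.1\times1.9t_1/0.5+o_P(1)$. It therefore detects a vanishing fraction of the leaves, a case of the criticality studied by Chi (2007). The procedure of Theorem 3 asymptotically detects 48.9% of them.

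## 4. Discussion

Theorem 1 enlarges the LHS thresholds at every sample size. Theorems 2 and 3 answer the question of the optimal partition to first order: the thresholds can be chosen from the data with finite-sample FAR control and no asymptotic loss.

The constants in Theorem 2 are very large, and we do not claim that the order of $a$ is optimal. On present microbiome trees that procedure will return its base, so rule (4) is the practical recommendation. Proposition 1 rules out exact matching, but the smallest necessary allowance remains unknown. Like LHS, we require independent, continuous null leaves. The optimality in Theorem 3 is among procedures that use (1) and one threshold per level.

## Appendix

### A.1 Proof of Theorem 1

Adding $u$ to $A$ removes from $\mathcal C(A)$ the chain of nodes whose only descendant in $T_l\setminus A$ is $u$. This chain is nonempty and all its nodes are counted in $\Psi(A)$. At most one remaining node loses a child. Hence $\Psi$ is nonincreasing. The chains for different $u$ are disjoint, so

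$$
\sum_{u\in T_l\setminus A}\omega_u(A)\le\Psi(A). \tag{A1}
$$

Both $N$ and $M$ are nondecreasing. Write $M_l$ for the value of $M$ after level $l$. Under (4), induction on $l$ gives

$$
\sum_{k\le l}\frac{c_k}{N_k\vee M_l}\le\sum_{k\le l}q_k. \tag{A2}
$$

Indeed, (A2) at level $l-1$ implies $\bar q_l(A)\ge q_l$, and (4) then gives $c_l/N_l\le\bar q_l(A_l)$, which yields (A2) at level $l$. Since $\bar q_l$ is also nondecreasing, (4) is a step-down rule.

In (2), the numerator $D_{l-1}+s_{|A|+1}$ is at most $N(A)$, and the denominator is at least $|\mathcal C(A)|\ge\Psi(A)$. This proves (i). It also shows that (A2) holds for rule (2) if we set $M\equiv0$, as we do from now on for that rule.

The following lemma applies to every step-down rule, including fixed thresholds.

**Lemma 1.** *Fix a node $u$ at level $l$, a set $S$ of null leaves, and all $p$-values outside $S$. Let $H$ be the set of values $x=(p_i)_{i\in S}$ for which $u$ is tested with residual set $S$, and suppose $\Pr(H)>0$.*

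*(a) The thresholds and detected sets before level $l$, and the other $p$-values in $T_l$, are constant on $H$.*

*(b) Given $H$, $p_u$ has a nondecreasing density $g_u$, determined by $u$, $S$ and the earlier thresholds. It is uniform if the leaves of $S$ are uniform.*

*(c) Let $A^0$ and $\tau$ be the final set and threshold at level $l$ when $u$ is never allowed to enter $A$. These are constant on $H$. If $p_u>\tau$, then $A_l=A^0$ and $t_l=\tau$. If $p_u\le\tau$, then $A_l\supseteq A^0\cup\{u\}$.*

*Proof.* Call the nodes other than $u$ on the paths from $S$ to $u$ *path nodes*. On $H$ they are all undetected. Every other node tested below level $l$, and every other node of $T_l$, has a residual set disjoint from $S$. By induction on the level, the step-down outcome is therefore the one obtained by barring path nodes from entry, and it does not depend on $x$. This proves (a).

Thresholds increase within a level, so barring a node changes nothing if its $p$-value exceeds the final threshold. Hence $H$ is exactly the set on which every path node exceeds its threshold, with the thresholds fixed as in (a). These conditions factor over the subtrees of distinct children.

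To prove (b), proceed upward along the path nodes. Conditioning on $p_c>t$ and rescaling preserves nondecreasing densities and uniformity. So does Stouffer's combination of $k$ independent inputs with densities $g_c$. Its density at $s$ is

$$
\mathbb E\Big[\prod_cg_c(\Phi(w_c))\ \Big|\ \sqrt k\,\bar w=\Phi^{-1}(s)\Big],
$$

where the $w_c$ are independent standard normal variables. This is nondecreasing in $s$ because $(w_c-\bar w)_c$ is independent of $\bar w$.

In (c), constancy follows from (a). If $p_u>\tau$, then $u$ never qualifies. In general, no node outside $A_l$ has a $p$-value at most $\alpha_l(A_l)$. Monotonicity and induction along the construction of $A^0$ therefore give $A^0\subseteq A_l$. Thus $t_l\ge\tau$, and $p_u\le\tau$ implies $u\in A_l$. ∎

**Lemma 2.** *In Lemma 1, use rule (4), and let $x,x'\in H$ satisfy $p_u(x)\le\tau<p_u(x')$. Then $R(x)\ge M_L(x')$.*

*Proof.* Let $v_1,v_2,\ldots$ be a certificate for $x'$. Its nodes are outer, so their subtrees are disjoint. We show by induction on $k$ that, for data $x$, the subtree of $v_k$ contains a detection by the end of level $\ell(v_k)$.

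Suppose that this subtree meets $S$. Since $u$ and the path nodes are undetected for $x'$, the node $v_k$ lies strictly above $u$. The detection of $u$ proves the claim.

Otherwise, $p^\circ_{v_k}$ is the same for $x$ and $x'$. Suppose that the subtree has no detection by the end of level $j=\ell(v_k)$. Rescaling only lowers $p$-values and (1) is monotone, so $p_{v_k}\le p^\circ_{v_k}$. By induction, $W(A_j)\ge k-1$, so $N(A_j)\ge k$. Also $\bar q_j\ge q_j$ and $\Psi\le n_{\ge j}$. Now (3) and (4) give $p_{v_k}\le t_j$, a contradiction. ∎

For a null tested node $u$ at level $l$, define

$$
\chi_u=\frac{\int_0^{t_l}\omega_u(s)g_u(s)\,ds}{\int_{t_l}^1g_u(s)\,ds}.
$$

Let $\widetilde V_l$ be the sum of $\chi_u$ over undetected null nodes of $T_l$, and let $\widetilde V=\sum_l\widetilde V_l$. Since $\int_0^tg_u\le t$, each of these nodes has $\chi_u\le o(t_l)\omega_u(A_l)$. By (A1), $\widetilde V_l\le c_l$.

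**Lemma 3.** *Under either rule, for every constant $r\ge1$,*

$$
\mathbb E\frac{V}{R\vee r}\le\mathbb E\min\Big\{q-\eta,\ \frac{\widetilde V+1}{r}\Big\}.
$$

*Proof.* For $l<L$ we use the exchange of detected and undetected outcomes that underlies the proof of Gavrilov et al. (2009). In the setting of Lemma 1, put $G_l=\max\{N_l,M_L,r\}$. Lemmas 1(c) and 2 give $R(x)\vee r\ge G_l(x')$ whenever $x,x'\in H$ and $p_u(x)\le\tau<p_u(x')$. If $p_u=s\le\tau$, the weight of $u$ is almost surely $\omega_u(s)$. Hence

$$
\mathbb E\frac{\omega_u\mathbb I(H,\,p_u\le\tau)}{R\vee r}
\le\frac{\Pr(H)\int_0^\tau\omega_u(s)g_u(s)\,ds}{\sup_{x'}G_l(x')}
\le\mathbb E\frac{\chi_u\mathbb I(H,\,p_u>\tau)}{G_l}.
$$

Integrate over the remaining $p$-values and sum over $u$ and $S$. Level $l$ contributes at most $\mathbb E[\widetilde V_l/G_l]$.

If the root is tested, write $D=W(\emptyset)$ and $\tau=\alpha_L(\emptyset)$ at level $L$. By Lemma 1(b), a null root is detected with conditional probability at most $\tau$. Thus $\mathbb E[V/(R\vee r)]\le\mathbb EC'$, where

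$$
C'=\sum_{l<L}\frac{\widetilde V_l}{G_l}+\frac{\tau\,\mathbb I(\text{root tested})}{(D+1)\vee r}\le\frac{\widetilde V+1}{r}.
$$

Let $b=q-\sum_{l<L}c_l/(N_l\vee M_{L-1})$. By (A2), $b\ge q_L$, and the sum in $C'$ is at most $q-b$. If the root is not tested, then $C'\le q-q_L\le q-\eta$. If it is tested, both rules satisfy

$$
q_L\wedge o(\tau_0)\le o(\tau)\le b(D+1).
$$

Hence $\tau/(D+1)\le b(1-\tau)\le b-\eta$, and again $C'\le q-\eta$. ∎

Taking $r=1$ proves Theorem 1(ii). ∎

### A.2 Proof of Proposition 1

Let all $m$ leaves be null and uniform. Every detection is then false, so the FAR of any procedure is its probability of detecting anything.

The partition $(q,0)$ makes a detection if $\min_ip_i\le a_m$, where $o(a_m)=q/(m+1)$. The complementary event has probability tending to $e^{-q}$. Given that event, the variables $\Phi^{-1}(p_i)$ are independent truncated normals. Their mean is $O(m^{-1}\sqrt{\log m})$, their variance tends to one, and their third absolute moments are bounded. By the central limit theorem, the raw $p$-value of the root is asymptotically uniform under this conditioning.

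The partition $(0,q)$ detects the root if its raw $p$-value is at most $q/(1+q)$. So the probability that at least one of the partitions makes a detection tends to $1-e^{-q}/(1+q)$. This exceeds $q$, because $1-q^2-e^{-q}$ is concave, vanishes at zero, and is positive at $0.7$. ∎

### A.3 Proof of Theorem 2 and Corollary 1

For fixed thresholds, Lemma 1 gives

$$
\mathbb EV_f=\mathbb E\widetilde V\le\mathbb E\widehat V_f. \tag{A3}
$$

The inequality uses $g_u(s)\le g_u(\lambda_l)$ for $s\le t_l$, and $\Pr(p_u>\lambda_l\mid H)\ge(1-\lambda_l)g_u(\lambda_l)$.

For fixed thresholds, each of $R_f,V_f,\widehat V_f,\widetilde V$ also has the form $X=\sum_vX_v$, where $X_v\in[0,B]$ depends only on the leaves below $v$. For $R_f$ and $V_f$, the terms are indicators. For the other two, split each $\omega_u(s)$ into the nodes $v$ that it counts. At level $l$, at most one undetected $u$ contributes to a given $v$, because all other descendants of $v$ in $T_l$ must be detected. Its contribution is at most $t_l/(1-\lambda_l)$ or $o(t_l)$, respectively.

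Nodes on one level have disjoint subtrees, so their terms are independent. Let $\mu=\mathbb EX$. As in Janson (2004), Hölder's inequality across levels and convexity give

$$
\log\mathbb Ee^{zX}\le\mu\,(e^{zLB}-1)/(LB)\quad\text{for all real }z.
$$

Take $z=\pm\gamma/(LB)$ and use $e^y-1\le y+y^2$ for $|y|\le1$. Markov's inequality yields

$$
\Pr\{|X-\mu|>\gamma(\mu+a)\}\le2\exp\{-\gamma^2a/(LB)\}. \tag{A4}
$$

The base thresholds are determined by at most three integers in $[0,n]$ per level, so they take at most $(n+1)^{3L}$ values. Let $\mathcal E$ be the event that $|X-\mu|\le\gamma(\mu+a)$ holds for $R_f,V_f,\widehat V_f$ for all $f\in\mathcal F$, and for $V,\widetilde V$ at all possible base thresholds. By (A4), $\Pr(\mathcal E^c)\le\eta\epsilon/8$.

Put $\kappa=(1+\gamma)/(1-\gamma)$ and $\theta=\kappa^{1+2\Lambda}-1$. Since $\log\kappa\le3\gamma$ and $\Lambda'>1$,

$$
(1+\theta)^{\Lambda'}\le1+0.04\epsilon,\qquad 5\gamma+2\theta\le\epsilon/4,\qquad \kappa(1-\epsilon)\le1-\epsilon/2. \tag{A5}
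$$

Let $k_-$ and $k_+$ be the infimum and supremum of $K$ on $\mathcal E$, and put $\psi_\pm=\psi(k_\pm)$. Each of $qR_f+a$ and $\widehat V_f+a$ varies by a factor of at most $\kappa$ on $\mathcal E$. Therefore

$$
k_+\le(1+\theta)k_-,\qquad \psi_+\le(1+\epsilon/8)\psi_-.
$$

Let $Y=\{K>qR_0+a\}$. Write $F$ and $G$ for the false assignment proportions of the base and of the highest-scoring run. If $\widehat V_f+a\ge(1-\epsilon)(qR_f+a)$, then

$$
K_f\le(qn+a)(1-\epsilon)^\Lambda\le q+a/n\le a,
$$

so $f$ cannot have the highest score on $Y$. On $\mathcal E\cap Y$, (A3) and (A5) show that the highest-scoring $f$ satisfies

$$
V_f+a\le\kappa(\widehat V_f+a)\le(1-\epsilon/2)(qR_f+a). \tag{A6}
$$

Hence $G\le(1-\epsilon/2)q$ on this event.

*Case 1: $k_-<2a$.* Then $k_+\le3a$ and $\psi_+\le3^{-\Lambda'}\le\eta/2$. By Theorem 1,

$$
\mathrm{FAR}\le\mathbb EF+\psi_++\Pr(\mathcal E^c)\le q.
$$

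*Case 2: $k_-\ge2a$.* Put $r=(k_--a)/q\ge a/q$ and $\pi=\Pr(\mathcal E\cap Y)$. Let $V$ and $\widetilde V$ now refer to the base, and put $C=\min\{q-\eta,(\widetilde V+1)/r\}$. On $\mathcal E\setminus Y$ we have $R_0\ge r$, so $F=V/(R_0\vee r)$. Lemma 3 gives

$$
\mathbb E[F\,\mathbb I_{\mathcal E\setminus Y}]\le(q-\eta)(1-\pi)+\mathbb E\Big[\Big(C-\frac{V}{R_0\vee r}\Big)\mathbb I_{\mathcal E\cap Y}\Big]. \tag{A7}
$$

On $\mathcal E\cap Y$ we have $R_0\vee r\le(k_+-a)/q\le(1+2\theta)r$. The equality in (A3) also gives $V+a\ge(1-2\gamma)(\widetilde V+a)$ there. Using $\widetilde V\ge rC-1$ and $1/a\le\gamma$, we obtain

$$
V/r\ge(1-2\gamma)C-1/r-2\gamma a/r\ge C-5\gamma q.
$$

The last term in (A7) is therefore at most $(5\gamma+2\theta)q\pi\le\epsilon q\pi/4$.

Averaged over the randomization, the reported proportion is $F+\psi(K)\mathbb I_Y(G-F)$. On $\mathcal E$ this is at most

$$
(1-\psi_-)F+\psi_-(F\,\mathbb I_{Y^c}+G\,\mathbb I_Y)+(\psi_+-\psi_-)q\,\mathbb I_Y.
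$$

Take expectations and use (A7), $\mathbb EF\le q-\eta$ and the bound on $G$:

$$
\mathrm{FAR}\le\frac{\eta\epsilon}{8}+(1-\psi_-\pi)(q-\eta)+\psi_-\pi\,q\Big(1-\frac\epsilon8\Big)\le q.
$$

The last step holds because both $q-\eta$ and $q(1-\epsilon/8)$ are at most $q-\eta\epsilon/8$. This proves (i).

Part (ii) follows from $qR_f+a\ge K_f$. For $f$ as in (iii), we have $\widehat V_f+a\le(1-2\epsilon)(qR_f+a)$. So $K\ge K_f=qR_f+a\ge9a$ and $\psi(K)=1$. Whichever outcome is reported then has $qR+a\ge K$, which proves (iii). ∎

For Corollary 1, let $f$ be the vector produced by one of the listed partitions. We have $N_l\le R_f+L$ and $M_L\le R_f$. By (A1) and (A2),

$$
\widehat V_f\le\sum_lc_l\le(1-4\epsilon)q(R_f+L).
$$

This is at most $(1-3\epsilon)qR_f$ when $R_f\ge8a/q$, since $8a/q\ge L/\epsilon$. Now apply (iii). ∎

For the deterministic variant, $\gamma=\epsilon/5$ still gives $\kappa(1-\epsilon)\le1-\epsilon/2$. Apply (A4) to $V_f$ and $\widehat V_f$ only. Then (A6) holds for every eligible $f$, except on an event of probability at most $q\epsilon/2$. Hence $\mathrm{FAR}\le q$. ∎

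### A.4 Proof of Theorem 3

The root adds at most one to $R$ and $V$, and at most $B=O(\log m)$ to $\widehat V_f$, so it can be ignored.

For each fixed $t$, almost surely no tested $p$-value equals its threshold or another tested $p$-value. The counts in one copy are thus bounded and almost surely continuous at $t$. On a compact parameter set, these properties imply that the means are continuous and that the sample means converge uniformly in probability (Newey and McFadden, 1994, Lemma 2.4). So $R/m\to\rho(t)$ and $V/m\to\nu(t)$ uniformly in $t$.

For the converse, fix $q'>q$ and $\delta>0$. With probability tending to one, every $t$ with $R/m>\rho^*(q')+\delta$ has $\rho(t)>\rho^*(q')+\delta/2$. Such a $t$ has $\nu(t)>q'\rho(t)$, and hence $V/R>(q+q')/2$. Letting $q'\downarrow q$ and $\delta\downarrow0$ proves the converse.

For the lower bound, we may assume $\rho^*(q)>0$. By continuity of $\rho^*$, $\rho$ and $\nu$, there is a vector $t$ with positive dyadic coordinates such that $\nu(t)<q\rho(t)$ and $\rho(t)$ is as close to $\rho^*(q)$ as desired. This vector appears in $\mathcal F$ for all large $m$. The null nodes of one copy contribute exactly $\nu(t)$ to the mean of (5). We show that the contribution of non-null nodes vanishes as $\lambda\to1$.

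Condition on the set of null leaves. Fix a node $u$ and a possible residual set $S$ containing a non-null leaf $j$, and define $H$ as in Lemma 1. Let $\mathbb E_0$ denote expectation with the leaves of $S$ uniform. On $H\cap\{p_u>\lambda\}$, all leaves of $S$ exceed $\min_lt_l>0$, so their densities are bounded. Consequently, for a constant $c$,

$$
\frac{\Pr(H,\,p_u>\lambda)}{1-\lambda}\le c\,\mathbb E_0[h_j(p_j)\mid H,\,p_u>\lambda]. \tag{A8}
$$

Under the uniform law, given $H$ and $p_u=s$, each of the $k$ summands $\Phi^{-1}(p'_c)$ in (1) is normal with mean $\Phi^{-1}(s)/\sqrt k$ and variance $1-1/k$. Thus each undetected child's $p$-value tends to one in probability as $s\to1$. Given that $p$-value, the leaves below the child are independent of $p_u$. Repeating the argument down the path to $j$ shows that $p_j\to1$. By bounded convergence, (A8) tends to zero. There are finitely many choices of null set, $u$ and $S$, and the integrals in (5) are at most $L$. The non-null contribution therefore vanishes.

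Each copy contributes $O(\log m)$ to $\widehat V_f$, so Chebyshev's inequality gives $\widehat V_f/m\to\nu(t)$ in probability. Also $\epsilon\to0$, and $a$ is bounded by a power of $\log m$. With probability tending to one, $f$ meets both conditions of Theorem 2(iii). Hence $R/m\ge\rho(t)-o_P(1)$, which completes the proof. ∎
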